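\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}
\title{A strict order theorem for binary Ehrenfeucht theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We show that every binary Ehrenfeucht theory has the strict order property.
Recall that a complete theory in a countable language is an \emph{Ehrenfeucht
theory} if, up to isomorphism, it has finitely many countable models but more
than one. It is \emph{binary} if every formula is equivalent to a Boolean
combination of formulas with at most two free variables. The original example,
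a dense linear order with an increasing sequence of constants, is binary. It
also has the strict order property: it defines a partial order with infinite
chains. A conjecture from the 1970s says that every Ehrenfeucht theory has this
property \cite[Conjecture~1]{PT}.

The binary case of the conjecture is Question~1 of Sudoplatov and
Tanovi\'c~\cite{ST}. It is listed as open in \cite[\S3.1]{PT}, even for theories
with exactly three countable models. Our proof uses the finiteness of the number
of models only to obtain a powerful type. Its first half applies to theories of
any arity, and shows that a model which realizes a powerful type is universal.
The conjecture for non-binary theories is not settled here.

Apart from basic model theory, we need Ramsey's theorem and the existence of
idempotent ultrafilters. The first section states these tools in the form in
which they are used.

The conjecture was previously known for theories with few links~\cite{Pillay},
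for increasing unions of $\aleph_0$-categorical theories~\cite{Tsuboi}, and for
theories with infinitely many constants~\cite{Tanovic}. For three models it was
known under quantifier elimination in the language of the original
example~\cite{Woodrow76}, and under almost $\aleph_0$-categoricity~\cite{IPT}.
The closest work is~\cite{ST}, which studies semi-isolation through the topology
of a space of types of pairs, as we do. In its last section, a uniform
directedness of semi-isolation is assumed, and is used to bound the
Cantor--Bendixson rank of this space in a hypothetical binary counterexample.
Assumptions of this kind go back to Sudoplatov's global pairwise intersection
property~\cite{Sudoplatov}. Our first step is to prove that one form of uniform
directedness holds for every powerful type.

\section{Preliminary notions}
\label{sec:prelim}

Everything in this section is standard, and a reader who knows about powerful
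types can begin with \S\ref{sec:statement} and refer back when necessary.

Let $T$ be a complete theory with infinite models, in a countable language. We
work in a sufficiently saturated and strongly homogeneous model~$\M$, and
``model'' means countable elementary submodel of~$\M$. Letters such as $a,b,x,y$
stand for finite tuples. Types are complete, have finitely many variables, and
have no parameters unless we say so. The theory has the \emph{strict order
property} if there are a formula $\varphi(x,y)$ and tuples $a_0,a_1,\ldots$ with
$\varphi(a_i,\M)\subsetneq\varphi(a_{i+1},\M)$ for all~$i$.

A non-isolated type $p$ is \emph{powerful} if every model which realizes $p$
realizes all types.

\begin{remark}\label{rem:basic}
(i) Every Ehrenfeucht theory has a powerful type~\cite{Benda}. Indeed, for each
of the finitely many isomorphism classes of models which omit some type, choose
an omitted type. There is such a class, because $T$ is not
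$\aleph_0$-categorical. Let $p$ be the type of a concatenation of realizations
of the chosen types. All these classes omit~$p$. So $p$ is non-isolated, and a
model which realizes $p$ omits no type.

(ii) Let $p$ be powerful. Then there are only countably many types. Hence there
are only countably many types over any finite set, and there is a prime model
over any finite set. Given a type $q(y)$, realize it in the prime model over a
realization of~$p$, and let $\theta_q(z,y)$ isolate the type of the tuple so
obtained over that realization. By homogeneity, for every tuple~$b$,
\begin{equation}\label{eq:theta}
\tp(b)=q\quad\Longleftrightarrow\quad
\theta_q(e,b)\mbox{ holds for some realization $e$ of $p$.}
\end{equation}

(iii) Suppose that $T$ is binary, and let $\Phi(x_0,x_1,x_2)$ be a formula in
three tuples of the same length. Then there is a finite set $\Delta$ of formulas
in two such tuples for which the truth value of $\Phi(a,b,c)$ depends only on
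the $\Delta$-types of $(a,b)$, $(a,c)$ and $(b,c)$. We say that $\Delta$
\emph{controls}~$\Phi$.
\end{remark}

By a \emph{system} we mean a family $(e_I)$ indexed by the finite subsets of
$\omega$, where $e_I$ is a finite or countable tuple whose length depends only
on~$|I|$. It is \emph{indiscernible} if, for each~$n$, the subfamilies
$(e_I)_{I\subseteq H}$ with $|H|=n$ all satisfy the same formulas. (Two sets $H$
are matched by their order preserving bijection.) By Ramsey's theorem and
compactness, any system can be replaced by an indiscernible one in such a way
that a formula which held of $(e_I)_{I\subseteq H}$ for all $H$ of size $n$
still does so. We refer to this as \emph{extraction}. A part of the system which
was already indiscernible satisfies the same formulas before and after
extraction.

Finally, let $G$ be a semigroup, and let $\beta G$ be the compact space of
ultrafilters on~$G$. It contains $G$ as a dense subset. The product of $G$
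extends to an associative product on $\beta G$, given by
\[
A\in\xi\zeta\quad\Longleftrightarrow\quad
\{g\mid\{h\mid gh\in A\}\in\zeta\}\in\xi ,
\]
and the map $\xi\mapsto\xi\zeta$ is continuous for every~$\zeta$. Each nonempty
left ideal of $\beta G$ contains a minimal left ideal~$L$. Such an $L$ is
closed, it contains an idempotent~$\varepsilon$, and $\xi\varepsilon=\xi$ for
all $\xi\in L$. See \cite[Chapters 1, 2 and~4]{HS}.

\section{Links and statement of the theorems}
\label{sec:statement}

For the rest of the paper, $p$ is a powerful type of $T$ and $P$ is its set of
realizations in~$\M$. We write $X$ for the space of types of pairs from~$P$. It
is compact, metrizable and countable.

A \emph{link} is a formula $\varphi(x,y)$ such that $\varphi(a,\M)\subseteq P$
for every $a\in P$. We write $a\to b$ if $a\in P$ and some link holds of
$(a,b)$. This is Pillay's relation of semi-isolation~\cite{Pillay}, restricted
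to~$P$. The formula $x=y$ is a link. If $\varphi$ and $\psi$ are links, then so
are $\varphi\vee\psi$ and the composite
$\exists z(\varphi(x,z)\wedge\psi(z,y))$.

Enumerate the links. Let $\varphi_0$ be $x=y$, and let $\varphi_{n+1}$ be the
disjunction of the $n$-th link with the composite of $\varphi_n$ with itself.
Then each $\varphi_n$ is a link which implies $\varphi_{n+1}$, and every link
implies some~$\varphi_n$. Write $a\to_n b$ if $a\in P$ and $\varphi_n(a,b)$
holds. Thus
\begin{equation}\label{eq:comp}
a\to_m b\to_n c\quad\Longrightarrow\quad a\to_{\max(m,n)+1}c .
\end{equation}
We abbreviate ``$c\to_n a$ and $c\to_n b$'' to $c\to_n a,b$, and similarly for
longer lists.

Any two members $a,b$ of $P$ have a common predecessor for the relation~$\to$.
To see this, apply (\ref{eq:theta}) to $t=\tp(a,b)$, and note that
$\exists y\,\theta_t(z,x,y)$ and $\exists x\,\theta_t(z,x,y)$ are links. These
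links depend on~$t$. The second theorem below removes this dependence.

\begin{theorem}\label{thm:main}
A binary theory with a powerful type has the strict order property. In
particular, every binary Ehrenfeucht theory has the strict order property.
\end{theorem}

\begin{theorem}\label{thm:uniform}
Let $p$ be a powerful type of a theory $T$, which need not be binary.
\begin{enumerate}
\item[(i)] There is a number $N$ such that for all $a,b\in P$ there is a
$c\in P$ with $c\to_N a,b$.
\item[(ii)] Every model which realizes $p$ is universal: all countable models of
$T$ embed elementarily into it.
\end{enumerate}
\end{theorem}

The prime model over a realization of $p$ is not saturated, since it omits the
non-isolated types over that realization. So (ii) implies that every Ehrenfeucht
theory has a countable universal model which is not saturated. This conclusion
goes back to Benda~\cite{Benda} under the additional assumption that the number
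of countable models stays finite when finitely many constants are named. That
assumption can fail~\cite{Woodrow78}.

Theorem~\ref{thm:uniform} is proved in \S\ref{sec:construction}, and is then
used in \S\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Construction of common predecessors}
\label{sec:construction}

For $a,b\in P$, let $d(a,b)$ be the least $n$ such that $c\to_n a,b$ for
some~$c$. This number is symmetric in $a$ and $b$ and depends only on
$\tp(a,b)$, so we also regard $d$ as a function on~$X$. We have to show that it
is bounded. By~(\ref{eq:comp}),
\begin{equation}\label{eq:mono}
c\to_m a\ \mbox{ and }\ c'\to_m a'\quad\Longrightarrow\quad
d(a,a')\leq\max(m,d(c,c'))+1 .
\end{equation}

Let $Y\subseteq X$ be closed and nonempty. Define a decreasing sequence of
closed sets as follows. Put $Y^0=Y$, take intersections at limit ordinals, and
let $Y^{\alpha+1}$ consist of the limits of convergent sequences $(q_k)$ in
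$Y^\alpha$ with $d(q_k)\to\infty$. No isolated point of $Y^\alpha$ belongs to
$Y^{\alpha+1}$. A nonempty countable compact Hausdorff space has an isolated
point, so the sequence reaches the empty set. By compactness it has a last
nonempty term, which we denote by~$Y^*$. Again by compactness, \emph{$d$ is
bounded on~$Y^*$}.

\begin{lemma}\label{lem:lift}
Let $Y\subseteq X$ be closed and nonempty, and let $Z$ be a compact metrizable
space. Let $f,g_1,\ldots,g_r\colon Z\to Y$ be continuous, with $f$ surjective.
Suppose that, for each~$i$, the function $d\circ f$ is bounded on every subset
of $Z$ on which $d\circ g_i$ is bounded. Then there is a $\zeta\in Z$ with
$g_i(\zeta)\in Y^*$ for all~$i$.
\end{lemma}

\begin{proof}
Put $Z_\alpha=\bigcap_i g_i^{-1}(Y^\alpha)$. It suffices to show, by induction
on~$\alpha$, that $Y^\alpha\subseteq f(Z_\alpha)$. For $\alpha=0$ this is the
surjectivity of~$f$. If $\alpha$ is a limit and $q\in Y^\alpha$, the sets
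$f^{-1}(q)\cap Z_\gamma$ for $\gamma<\alpha$ are compact, nonempty and
decreasing, so they have a common point.

Now let $q\in Y^{\alpha+1}$ be the limit of a sequence $(q_k)$ in $Y^\alpha$
with $d(q_k)\to\infty$. Write $q_k=f(\zeta_k)$ with $\zeta_k\in Z_\alpha$. After
passing to a subsequence, $(\zeta_k)$ converges to some~$\zeta$, and
$f(\zeta)=q$. For each $i$ the hypothesis gives $d(g_i(\zeta_k))\to\infty$.
Hence $g_i(\zeta)\in Y^{\alpha+1}$, so that $\zeta\in Z_{\alpha+1}$.
\end{proof}

Fix a bound $s_0$ for $d$ on~$X^*$. We apply the lemma three times.

\begin{lemma}\label{lem:place}
Suppose that $a_i\to a$ for $i\leq m$ and that $b_j\to b$ for $j\leq n$. Then
there is an automorphism $\sigma$ of $\M$ with $d(a_i,\sigma b_j)\leq s_0$ for
all $i$ and~$j$.
\end{lemma}

\begin{proof}
Let $Z$ be the compact space of types over $a,a_0,\ldots,a_m$ of the conjugates
$\sigma(b,b_0,\ldots,b_n)$. Let $f$ send such a type to $\tp(a,\sigma b)$, and
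let $g_{ij}$ send it to $\tp(a_i,\sigma b_j)$. The map $f\colon Z\to X$ is
surjective by homogeneity. The remaining hypothesis of Lemma~\ref{lem:lift},
with $Y=X$, follows from~(\ref{eq:mono}).
\end{proof}

For a number $s$, put
\[
Y_s=\{\tp(a,a')\in X\mid d(a,e)\leq s\mbox{ and }d(a',e)\leq s
\mbox{ for some }e\in P\}.
\]
Thus $\tp(a,a')\in Y_s$ if and only if there are $e,u,u'\in P$ with
$u\to_s a,e$ and $u'\to_s a',e$. This exhibits $Y_s$ as a projection of a closed
set of types, so $Y_s$ is closed.

\begin{lemma}\label{lem:triangle}
For every $s$, the function $d$ is bounded on~$Y_s$.
\end{lemma}

\begin{proof}
The sets $Y_s$ increase with~$s$, so we may assume $s\geq s_0$. Write $Y=Y_s$.
By Lemma~\ref{lem:place}, with $n=0$ and $b_0=b$ any member of~$P$,
\begin{equation}\label{eq:share}
c\to e\ \mbox{ and }\ c'\to e\quad\Longrightarrow\quad\tp(c,c')\in Y .
\end{equation}

Fix a pair $(a,a')$ whose type lies in~$Y$, and choose $e,u,u'$ with
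$u\to_s a,e$ and $u'\to_s a',e$. Let $Z$ be the space of types over $a,a',e$ of
those quadruples $(b,b',c,c')$ from $P$ for which
\[
\tp(b,b')\in Y,\qquad c\to_{s+1}a,b,e,\qquad c'\to_{s+1}a',b',e .
\]
These are closed conditions, so $Z$ is compact. Let $f$ send such a type to
$\tp(b,b')$, and let $g$ send it to $\tp(c,c')$. By~(\ref{eq:share}), $g$ takes
values in~$Y$. By~(\ref{eq:mono}), $d\circ f$ is bounded wherever $d\circ g$ is.

We check that $f$ is onto~$Y$. Let $(b,b')$ realize a given member of~$Y$, and
choose $e_1,v,v'$ with $v\to_s b,e_1$ and $v'\to_s b',e_1$. Apply
Lemma~\ref{lem:place} to the predecessors $u,u'$ of $e$ and the predecessors
$v,v'$ of~$e_1$. After moving $(b,b',e_1,v,v')$ by an automorphism, we have
$d(u,v)\leq s$ and $d(u',v')\leq s$. Choose $c\to_s u,v$ and $c'\to_s u',v'$.
By~(\ref{eq:comp}), the type of $(b,b',c,c')$ lies in~$Z$.

Lemma~\ref{lem:lift} now yields $c\to_{s+1}a$ and $c'\to_{s+1}a'$ with
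$\tp(c,c')\in Y^*$. If $m$ bounds $d$ on~$Y^*$, then (\ref{eq:mono}) gives
$d(a,a')\leq\max(s+1,m)+1$. This bound does not depend on $(a,a')$.
\end{proof}

The passage from Lemma~\ref{lem:triangle} to a bound on all of $X$ is an
instance of the phenomenon behind Newelski's theorem on the diameters of Lascar
strong types~\cite{Newelski}. Here it follows directly.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(i)]
Fix $a,a'\in P$, and let $Z$ be the space of types over $a,a'$ of members $e$
of~$P$. Let $f=g_1$ send such a type to $\tp(a,e)$, and let $g_2$ send it to
$\tp(a',e)$. The map $f\colon Z\to X$ is surjective. If $d(a',e)\leq m$, then
$a'$ witnesses that $\tp(a,e)\in Y_s$ for $s=\max(m,d(a,a'))$. So
Lemma~\ref{lem:triangle} shows that $d\circ f$ is bounded wherever $d\circ g_2$
is. By Lemma~\ref{lem:lift}, some $e$ satisfies $d(a,e)\leq s_0$ and
$d(a',e)\leq s_0$. Hence $X=Y_{s_0}$, and $d$ is bounded on $X$ by
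Lemma~\ref{lem:triangle}.
\end{proof}

From now on, $N$ is a bound for $d$ on~$X$.

\begin{corollary}\label{cor:countable}
For any sequence $a_0,a_1,\ldots$ in $P$ there is a $c\in P$ such that
$c\to_{N+i}a_i$ for all~$i$.
\end{corollary}

\begin{proof}
By saturation it is enough to treat finite sequences $a_0,\ldots,a_m$. For $m=0$
take $c=a_0$. For $m>0$, induction gives a $c'$ with $c'\to_{N+i-1}a_i$ for
$1\leq i\leq m$. Take $c\to_N a_0,c'$ and use~(\ref{eq:comp}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(ii)]
We first show that for each tuple $b$ there is a $c\in P$ such that every model
containing $b$ and $c$ realizes all types over~$b$. List these types as
$r_0,r_1,\ldots$, let $b_i$ realize~$r_i$, and put $q_i=\tp(b,b_i)$.
By~(\ref{eq:theta}) there are $e_i\in P$ with $\theta_{q_i}(e_i,b,b_i)$. Choose
$c$ with $c\to_{N+i}e_i$ for all~$i$. The formula
\[
\exists z\,(\varphi_{N+i}(c,z)\wedge\theta_{q_i}(z,b,y))
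\]
holds of $b_i$ and implies $r_i(y)$. It has a solution in every model containing
$b$ and~$c$, which proves the assertion.

Now let $M$ be a model which realizes~$p$. Call a tuple $b$ from $M$ \emph{good}
if $M$ realizes all types over~$b$. The empty tuple is good. Let $b$ be good,
and let $r$ be a type over~$b$, realized in $\M$ by~$a$. Choose $c$ as above for
the tuple~$ba$, and let $(a',c')$ realize $\tp(a,c/b)$ in~$M$. The property of
$(ba,c)$ is invariant under automorphisms, so $ba'$ is good. Thus every type over
a good tuple has a realization in $M$ which extends it to a good tuple. An
elementary embedding of any countable model into $M$ can therefore be built one
element at a time.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

In this section $T$ is binary.

\begin{definition}
An \emph{array} is an indiscernible family $(b_{uv})_{u<v<\omega}$ of members
of~$P$. It is \emph{$s$-covered} if there is a $w\in P$ with $w\to_s b_{uv}$ for
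all $u<v$.
\end{definition}

By indiscernibility and homogeneity, an array is $s$-covered as soon as its
restriction to some infinite subset of $\omega$ is. Theorem~\ref{thm:main} will
follow from the next two propositions.

\begin{proposition}\label{prop:cover}
There is an $s$ such that every array is $s$-covered.
\end{proposition}

\begin{proposition}\label{prop:pattern}
Suppose that $T$ does not have the strict order property. Then there is a type
$t\in X$ which contains no link and has the following property. For every
neighbourhood $W$ of $t$ in~$X$, there are a type $q\in W$ which contains a
link, and tuples $a_u,b_u\in P$ for $u<\omega$, such that
\[
\tp(a_u,b_u)=q\quad\mbox{for all $u$},\qquad
\tp(a_u,b_v)=t\quad\mbox{for all $u<v$}.
\]
\end{proposition}

We begin with a version of the first proposition in which $s$ may depend on the
array.

\begin{lemma}\label{lem:cover}
Every array is $s$-covered for some~$s$.
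\end{lemma}

\begin{proof}
Suppose that the array $(b_{uv})$ is not $s$-covered for any~$s$. We will show
that $X$ is uncountable.

For every nonempty set $I=\{u_1<v_1<\cdots<u_n<v_n\}$ of even size, use
Corollary~\ref{cor:countable} to choose $c_I\in P$ with
\begin{equation}\label{eq:cI}
c_I\to_{N+j}b_{u_jv_j}\qquad(1\leq j\leq n).
\end{equation}
By extraction, we may assume that the $b_{uv}$ and the $c_I$ together form an
indiscernible system. By Corollary~\ref{cor:countable} again, there is an
$a\in P$ with $a\to c_I$ for all~$I$.

Using Ramsey's theorem and a diagonal argument, pass to an infinite subset of
$\omega$ and renumber it, so that for every formula $\chi$ the truth value of
$\chi(a,b_{uv})$ is constant for all sufficiently large $u<v$. These eventual
values define a type $t\in X$. No $\varphi_s$ belongs to~$t$, since otherwise
the array would be $s$-covered. Hence $t$ contains no link.

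For $j\geq1$, let $\Phi_j(x_0,x_1,x_2)$ be the formula
\[
\exists z\,\exists y\,\bigl(\varphi_{N+2^j}(x_0,z)\wedge\theta_t(z,x_1,y)
\wedge\varphi_{N+j}(x_2,y)\bigr),
\]
and let $\Delta_j$ control~$\Phi_j$. For $w,a',c\in P$ we have
\begin{equation}\label{eq:neg}
a'\to c\quad\Longrightarrow\quad\neg\Phi_j(w,a',c).
\end{equation}
Indeed, witnesses $e,b$ for $\Phi_j(w,a',c)$ would satisfy $e\in P$, hence
$\tp(a',b)=t$ by~(\ref{eq:theta}). But they would also give $a'\to c\to b$, and
$t$ contains no link.

\medskip
\noindent\emph{Claim.} For every $n\geq1$ there are $w\in P$ and $c_\eta\in P$,
for $\eta\in\{0,1\}^n$, such that the pairs $(w,c_\eta)$ and $(w,c_{\eta'})$
have different $\Delta_j$-types whenever $\eta$ and $\eta'$ first differ in
their $j$-th entry.

\medskip
The sets $\Delta_j$ are finite and do not depend on~$n$. So the Claim and
compactness give such a family indexed by the infinite sequences~$\eta$. The
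types $\tp(w,c_\eta)$ are then uncountably many distinct members of~$X$. It
remains to prove the Claim.

List the nonempty binary sequences of length at most $n$ lexicographically, each
sequence coming before its extensions. Assign the pair of indices $\{2i,2i+1\}$
to the $i$-th sequence~$\mu$ in the list, and write $b_\mu$ for $b_{2i,2i+1}$.
For $\eta\in\{0,1\}^n$, let $I_\eta$ be the union of the pairs assigned to the
nonempty initial segments of~$\eta$, and put $c_\eta=c_{I_\eta}$.
By~(\ref{eq:cI}),
\begin{equation}\label{eq:branch}
c_\eta\to_{N+j}b_{\eta|j}\qquad(1\leq j\leq n).
\end{equation}

Let $1\leq j\leq n$, and let $\nu$ be a sequence of length $j-1$. We will find
an $a_\nu\in P$ such that
\begin{enumerate}
\item[(a)] $a_\nu\to c_\eta$ for all $\eta$ extending $\nu0$;
\item[(b)] the $\Delta_j$-type of $(a_\nu,c_\eta)$ is the same for all $\eta$
extending~$\nu$;
\item[(c)] $\tp(a_\nu,b_{\nu1})=t$.
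\end{enumerate}
Let $K$ be the union of the pairs assigned to the nonempty initial segments
of~$\nu$. For $i=0,1$, let $L_i$ be the union of the pairs assigned to $\nu i$
and its extensions. Then $K<L_0<L_1$. If $\eta$ extends $\nu i$, then
$I_\eta=K\cup J$ for a set $J\subseteq L_i$ of size $2(n-j+1)$. By Ramsey's
theorem there is an infinite set $H$ above $K$ such that the $\Delta_j$-type of
$(a,c_{K\cup J})$ has the same value $\delta$ for all $J\subseteq H$ of this
size.

For each $m$, choose an order preserving injection
$\pi_m\colon K\cup L_0\cup L_1\to\omega$ which fixes $K$ pointwise, maps $L_0$
onto the first $|L_0|$ members of~$H$, and maps $L_1$ into the part of $H$
above~$m$. By indiscernibility there is an automorphism $\sigma_m$ which, for
every $I\subseteq K\cup L_0\cup L_1$, sends the member of the system with index
$\pi_m(I)$ to the member with index~$I$.

Since $\pi_m$ is independent of $m$ on $K\cup L_0$, there is a single $k$ such
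that $\sigma_m a\to_k c_\eta$ for all $m$ and all $\eta$ extending~$\nu0$. The
$\Delta_j$-type of $(\sigma_m a,c_\eta)$ is $\delta$ for all $m$ and all $\eta$
extending~$\nu$. Finally, $\tp(\sigma_m a,b_{\nu1})$ converges to $t$ as
$m\to\infty$. By saturation, there is an $a_\nu\in P$ satisfying (a)--(c).

By (c) and~(\ref{eq:theta}), there are $e_\nu\in P$ with
$\theta_t(e_\nu,a_\nu,b_{\nu1})$. List the sequences $\nu$ by increasing length,
and apply Corollary~\ref{cor:countable}. Fewer than $2^j$ sequences have length
at most $j-1$, so we obtain a $w\in P$ with $w\to_{N+2^j}e_\nu$ whenever $\nu$
has length $j-1$.

Now let $\eta$ extend $\nu0$ and let $\eta'$ extend $\nu1$, where $\nu$ has
length $j-1$. By~(\ref{eq:branch}), the tuples $e_\nu$ and $b_{\nu1}$ witness
$\Phi_j(w,a_\nu,c_{\eta'})$. By (a) and~(\ref{eq:neg}),
$\Phi_j(w,a_\nu,c_\eta)$ fails. The two triples share the pair $(w,a_\nu)$, and
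by (b) the pairs $(a_\nu,c_\eta)$ and $(a_\nu,c_{\eta'})$ have the same
$\Delta_j$-type. Since $\Delta_j$ controls~$\Phi_j$, the pairs $(w,c_\eta)$ and
$(w,c_{\eta'})$ have different $\Delta_j$-types. This proves the Claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Suppose not. For each $i$, choose an array $(b^i_{uv})$ which is not
$(N+i+1)$-covered. By Corollary~\ref{cor:countable} there are $c_{uv}\in P$ with
$c_{uv}\to_{N+i}b^i_{uv}$ for all~$i$. Apply extraction to the tuples
$(c_{uv},b^0_{uv},b^1_{uv},\ldots)$. This preserves the relations just written,
and replaces each array $(b^i_{uv})$ by a conjugate of itself. So we may assume
that $(c_{uv})$ is an array too. By Lemma~\ref{lem:cover} it is $s$-covered for
some~$s$. Then $(b^s_{uv})$ is $(N+s+1)$-covered by~(\ref{eq:comp}), contrary to
its choice.
\end{proof}

The second proposition does not use that $T$ is binary. The strict order
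property enters through the following lemma, in which the order is inclusion
between instances of a link, as in \cite[\S2]{ST}.

\begin{lemma}\label{lem:sop}
Let $o,c\in P$ and $n<\omega$, and suppose that $c\to_n b$ whenever $o\to b$.
Then $T$ has the strict order property.
\end{lemma}

\begin{proof}
Put $B=\{b\mid o\to b\}$, so that $B\subseteq\varphi_n(c,\M)\subseteq P$. If
$B=P$, then by saturation some formula of $p(y)$ implies $\varphi_n(c,y)$, and
hence isolates~$p$. So there is an $e\in P\setminus B$. Let $c'$ be a common
predecessor of $c$ and~$e$. For large $m$,
\[
\varphi_m(o,\M)\subseteq B\subsetneq B\cup\{e\}\subseteq\varphi_m(c',\M).
\]
If $\sigma$ is an automorphism with $\sigma o=c'$, then the sets
$\varphi_m(\sigma^i o,\M)$ form a strictly increasing chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pattern}]
Fix $o\in P$, and let $G$ be the set of automorphisms $g$ of $\M$ with
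$o\to go$. Since $\to$ is transitive and invariant, $G$ is a semigroup. Let
$f\colon\beta G\to X$ be the continuous extension of $g\mapsto\tp(o,go)$.

For $c\in P$ and $n<\omega$, put $D(c,n)=\{g\in G\mid c\to_n go\}$. Since
common predecessors exist, any finite union of these sets is contained in one of
them. Every $b$ with $o\to b$ has the form $go$ with $g\in G$, so by
Lemma~\ref{lem:sop} none of these sets is all of~$G$. Hence
\[
J=\{\zeta\in\beta G\mid D(c,n)\notin\zeta\mbox{ for all $c$ and $n$}\}
\]
is nonempty. It is a left ideal, because
$\{h\in G\mid gh\in D(c,n)\}=D(g^{-1}c,n)$ for $g\in G$. Taking $c=o$, we see
that no type in $f(J)$ contains a link.

Let $L\subseteq J$ be a minimal left ideal, and let $\varepsilon\in L$ be an
idempotent. The space $f(L)$ is compact, countable and nonempty. Let $t=f(\xi)$,
with $\xi\in L$, be one of its isolated points.

Let $W$ be a neighbourhood of~$t$. We may assume that $W$ is open and that
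$W\cap f(L)=\{t\}$. The set
\[
\{\zeta\in\beta G\mid f(\zeta)\in W\mbox{ and }f(\zeta\varepsilon)\in W\}
\]
is open, and it contains $\xi$ because $\xi\varepsilon=\xi$. So it contains some
$k\in G$. The type $q=f(k)$ lies in $W$ and contains a link. Since
$k\varepsilon\in L$, we have $f(k\varepsilon)=t$.

For $g_0,\ldots,g_n\in G$, consider the tuples
\[
a_u=g_0\cdots g_u\,k^{-1}o,\qquad b_u=g_0\cdots g_u\,o\qquad(u\leq n).
\]
They satisfy $\tp(a_u,b_u)=q$, and $\tp(a_u,b_v)=f(kg_{u+1}\cdots g_v)$ for
$u<v$. Form the iterated limit
\[
\lim_{g_0\to\varepsilon}\cdots\lim_{g_n\to\varepsilon}
\tp(a_0,b_0,\ldots,a_n,b_n)
\]
in the space of types. In a realization of this limit, each pair $(a_u,b_u)$
still has type~$q$. For $u<v$, the pair $(a_u,b_v)$ has type
$f(k\varepsilon^{v-u})=f(k\varepsilon)=t$. As $n$ is arbitrary, saturation
provides the required infinite sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
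Suppose that $T$ does not have the strict order property. Take $s$ from
Proposition~\ref{prop:cover} and $t$ from Proposition~\ref{prop:pattern}. Let
$\Delta$ control the formula
\[
\Phi(x_0,x_1,x_2)=\exists z\,(\varphi_s(x_0,z)\wedge\theta_t(z,x_1,x_2)),
\]
and let $W$ be the set of types in $X$ which agree with $t$ on~$\Delta$. For
this neighbourhood, take $q$ and $a_u,b_u$ as in
Proposition~\ref{prop:pattern}. By~(\ref{eq:theta}), there are $e_{uv}\in P$
with $\theta_t(e_{uv},a_u,b_v)$ for all $u<v$. These conditions are all
preserved by extraction, so we may assume that $(e_{uv})$ is an array.

By the choice of~$s$, there is a $w\in P$ with $w\to_s e_{uv}$ for all $u<v$.
Thus $\Phi(w,a_u,b_v)$ holds for all $u<v$. Since $\Delta$ is finite, there are
$u<v$ for which $(w,b_u)$ and $(w,b_v)$ have the same $\Delta$-type. The pairs
$(a_u,b_u)$ and $(a_u,b_v)$ also have the same $\Delta$-type, because $q\in W$.
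As $\Delta$ controls~$\Phi$, it follows that $\Phi(w,a_u,b_u)$ holds.
By~(\ref{eq:theta}), this gives $q=\tp(a_u,b_u)=t$. But $q$ contains a link and
$t$ does not, a contradiction.

The statement about Ehrenfeucht theories follows by Remark~\ref{rem:basic}(i).
\end{proof}

\end{document}
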